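\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,esint,dsfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bz}{\mathbf z}
\newcommand{\Vreg}{V_{\operatorname{reg}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cto}{\stackrel{c}{\rightharpoonup}}

\begin{document}

\title{A short proof of the continuum limit of interacting\\ dislocations on multiple slip systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Meurs has shown that the regularised interaction energy of $n$ particles of several species, such as edge dislocations on multiple slip systems, $\Gamma$-converges as $n\to\infty$ and the regularisation length tends to zero, provided that the self-energy vanishes. We give a short proof of this theorem under weaker assumptions. Both inequalities follow from the convergence of the energy of particles which are smeared over discs of a fixed radius. Smearing does not increase the singular part of the energy, which gives the lower bound. Up to self-interactions, the smeared energy is also the mean energy over independent displacements of the particles, which gives the upper bound.
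\end{abstract}

\section{Introduction}

This paper concerns the many-particle limit of systems in which the interaction is singular and its sign depends on the species involved. The main example is a collection of edge dislocations with different Burgers vectors. The limit was identified by van Meurs in \cite[Thm.~2.3]{vM20}. Our aim is to give a simpler proof of that theorem.

\subsection{The regularised energy of edge dislocations}

Consider $n$ particles with positions $x_i\in\R^2$ and species $s_i\in\{1,\dots,S\}$. For edge dislocations, species $s$ carries a unit Burgers vector $\xi_s$, and species $s$ and $t$ interact through
\begin{equation}\label{V:edge}
 V^{st}(x)=-\xi_s\cdot\xi_t\log|x|-\Big(\xi_s^\perp\cdot\frac x{|x|}\Big)\Big(\xi_t^\perp\cdot\frac x{|x|}\Big).
\end{equation}
If $\xi_s\cdot\xi_t<0$, this potential tends to $-\infty$ at the origin. One therefore replaces it by a continuous approximation $V^{st}_{\delta_n}$, where $\delta_n\to0$ is the size of the dislocation core, and studies
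\begin{equation}\label{En:sum}
 E_n=\frac1{n^2}\sum_{i,j=1}^nV_{\delta_n}^{s_is_j}(x_i-x_j).
\end{equation}
With $n_s$ the number of particles of species $s$, the terms with $i=j$ are controlled by
\begin{equation}\label{gamman}
 \gamma_n:=\frac1{n^2}\sum_{s=1}^Sn_s\big|V^{ss}_{\delta_n}(0)\big|.
\end{equation}

\subsection{Main result: the limit $n\to\infty$ by smearing}

The theorem of \cite{vM20} applies to potentials which are sums of convolution products and a continuous remainder. It states that if $\gamma_n\to0$, then $E_n$ $\Gamma$-converges to a continuum energy $E$ which is independent of the regularisation. The lower bound is obtained there by weak compactness in $L^2$. Most of the work lies in the upper bound. A mollified density is discretised on $S$ interlaced lattices, the interactions are split into near and far ones, and the near ones are compared with the integral of a radial majorant by assigning an annulus to each lattice point.

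Theorem \ref{t} contains this result. To prove it, we smear each particle over a disc of radius $\e$. This amounts to convolving the potential with a fixed bounded function, so the smeared energy converges as $n\to\infty$ for elementary reasons. It remains to compare the smeared energy with $E_n$:
\begin{itemize}
\item[-] by Young's inequality, smearing does not increase the singular part of the energy;
\item[-] up to the terms with $i=j$, the smeared energy is the mean of $E_n$ over all ways of moving each particle within its disc, and some configuration does at least as well as the mean.
\end{itemize}
We need no lattice, no separation of the particles, no splitting into near and far interactions and no compactness argument.

\subsection{Comments and earlier work}

\emph{Origin of the ingredients}.
The setting, the splitting of the energy into a continuous and a non-negative part, and the approximation of $E$ by mollification come from \cite{vM20}. Smearing charges to obtain lower bounds goes back to Onsager \cite{Ons39}; see \cite{RS16} for its use on Coulomb gases, and \cite{CT16} for $\Gamma$-limits of continuum energies with mollified kernels. Bounding the energy of a good configuration by a mean energy is classical too. Means over independent, identically distributed particles are used in \cite{GZ19}, and independent displacements are known in numerical integration as jittering.
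\smallskip

\emph{Comparison with single-species results}.
For one species and a fixed kernel, $\Gamma$-convergence is proved in \cite{CP18}, \cite[Prop.~3.5]{Ser24} and \cite[Thm.~5]{CPT25}. The last of these is closest to our upper bound. There, the limit measure is cut into pieces of equal mass supported on rectangles, and one point per piece is selected by averaging. The kernel is assumed to be bounded from below, which fails for \eqref{V:edge}. We average around an arbitrary approximating configuration instead. Then no partition is needed, the selected configuration converges automatically, and the mean is the quantity which already appears in the lower bound.
\smallskip

\emph{Scope}.
The assumptions of \cite{vM20} on the singularity are replaced by convergence of the potentials in $L^1_{\rm loc}$, and the numbers $n_s$ in the recovery sequence can be prescribed. The dimension plays no role in the proof. On the other hand, our recovery sequence is not explicit, and, like \cite{vM20}, we do not identify the limit when $\gamma_n$ does not vanish.
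\medskip

Section \ref{s:t} contains the statement and the complete proof. In Section \ref{s:ex} we check the assumptions for common regularisations of Riesz potentials and of \eqref{V:edge}.

\section{The $\Gamma$-limit for general potentials}\label{s:t}

\paragraph{Assumptions on the potentials}

All functions are real-valued, and $\overline W(x):=W(-x)$. We omit the indices $s,t$ to denote the whole $S\times S$ matrix of potentials.

\begin{ass}\label{a}
There are functions $W_k^s,W_{\delta,k}^s\in L^1(\R^2)$ and $\Vreg^{st},\Vreg^{\delta,st}\in C(\R^2)$, where $1\le k\le\mathsf K$, $1\le s,t\le S$ and $\delta>0$, such that:
\begin{enumerate}[label=(\roman*)]
\item almost everywhere,
\begin{equation}\label{dec}
 V^{st}=\sum_{k=1}^{\mathsf K}\overline W{}_k^s*W_k^t+\Vreg^{st},\qquad
 V_\delta^{st}=\sum_{k=1}^{\mathsf K}\overline W{}_{\delta,k}^s*W_{\delta,k}^t+\Vreg^{\delta,st};
\end{equation}
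\item $V_\delta$ is continuous;
\item $\Vreg^\delta\to\Vreg$ locally uniformly as $\delta\to0$;
\item $V_\delta\to V$ in $L^1_{\rm loc}(\R^2)$ as $\delta\to0$.
\end{enumerate}
\end{ass}

This follows from \cite[Assumptions 2.1 and 2.2]{vM20}. Indeed, (i)--(iii) are among those assumptions. They also require that $V_\delta\to V$ uniformly on every annulus centred at $0$, and that $\sup_{0<\delta<1}|V_\delta^{st}|$ is bounded on $B(0,1)$ by an integrable function. Dominated convergence then gives (iv). The other requirements in \cite{vM20} are not needed. They are the evenness of the potentials, the continuity of $V$ away from $0$, the symmetry, monotonicity and continuity of the majorant, and the convergence of $W^s_{\delta,k}*\varphi$ for test functions $\varphi$.

\paragraph{The topology and the energies}

Let $D$ be the set of tuples $\bmu=(\mu^1,\dots,\mu^S)$ of non-negative Borel measures on $\R^2$ with bounded supports and $\sum_s\mu^s(\R^2)=1$. Let $D_n\subset D$ be the set of empirical measures
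\[
 \mu_n^s=\frac1n\sum_{i\,:\,s_i=s}\delta_{x_i},\qquad s=1,\dots,S.
\]
As in \cite{vM20}, $\bmu_n\cto\bmu$ means that $\mu_n^s\to\mu^s$ narrowly (that is, against bounded continuous functions) for each $s$, and that all supports lie in one bounded set.

For a matrix of potentials $U$ we write
\[
 I(U,\bmu):=\sum_{s,t=1}^S\iint U^{st}(x-y)\,d\mu^t(y)\,d\mu^s(x).
\]
If $\bmu_n\cto\bmu$, then the products $\mu_n^s\otimes\mu_n^t$ converge narrowly and are supported in one compact set. Hence, for continuous $U_n$ and $U$,
\begin{equation}\label{cont}
 U_n\to U\text{ locally uniformly and }\bmu_n\cto\bmu
 \quad\Longrightarrow\quad I(U_n,\bmu_n)\to I(U,\bmu).
\end{equation}

The continuum energy is $E:=G+F:D\to(-\infty,\infty]$, where
\begin{equation}\label{E}
 G(\bmu):=I(\Vreg,\bmu),\qquad
 F(\bmu):=\sum_{k=1}^{\mathsf K}\bigg\|\sum_{s=1}^SW_k^s*\mu^s\bigg\|^2_{L^2(\R^2)}.
\end{equation}
Given $\delta_n\to0$, we define $E_n:=G_n+F_n$ on $D$ by the same formulas with $\Vreg^{\delta_n}$ and $W^s_{\delta_n,k}$. On $D_n$ this is the discrete energy of \cite{vM20}. The next lemma shows that it agrees with \eqref{En:sum}.

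\paragraph{Smearing}

Let $B_\e:=B(0,\e)$, $\eta_\e:=\mathds 1_{B_\e}/|B_\e|$ and $\Phi_\e:=\eta_\e*\eta_\e\in C_c(\R^2)$. Convolutions act on tuples and matrices entry by entry. For $U\in L^1_{\rm loc}$ the function $\Phi_\e*U$ is continuous, and
\begin{equation}\label{mean}
 (\Phi_\e*U)(x)=\fint_{B_\e}\fint_{B_\e}U(x+z-z')\,dz\,dz'.
\end{equation}

\begin{lem}[Smeared energies]\label{l}
For every $\bmu\in D$:
\begin{enumerate}[label=(\alph*)]
\item $E(\eta_\e*\bmu)=I(\Phi_\e*V,\bmu)<\infty$;
\item $F(\eta_\e*\bmu)\le F(\bmu)$;
\item $G(\eta_\e*\bmu)\to G(\bmu)$ and $F(\eta_\e*\bmu)\to F(\bmu)\in[0,\infty]$ as $\e\to0$.
\end{enumerate}
The same holds for $E_n,F_n,G_n$, with $V_{\delta_n}$ in place of $V$. Moreover, $E_n(\bmu)=I(V_{\delta_n},\bmu)$.
\end{lem}

\begin{proof}
The densities $\rho^s:=\eta_\e*\mu^s$ are bounded and compactly supported, and $W_k^s\in L^1$. Thus Fubini's theorem gives
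\[
 \int(W_k^s*\rho^s)(W_k^t*\rho^t)=\iint\big(\overline W{}_k^s*W_k^t\big)(x-y)\,\rho^t(y)\rho^s(x)\,dy\,dx.
\]
Summing over $k,s,t$ and using \eqref{dec}, we get $E(\eta_\e*\bmu)=I(V,\eta_\e*\bmu)$. By \eqref{mean} this equals $I(\Phi_\e*V,\bmu)$, which proves (a).

With $u_k:=\sum_sW_k^s*\mu^s\in L^1$ we have $F(\eta_\e*\bmu)=\sum_k\|\eta_\e*u_k\|_{L^2}^2$, so (b) is Young's inequality. Since $\eta_\e*u_k\to u_k$ almost everywhere, Fatou's lemma and (b) give (c) for $F$. For $G$ it follows from \eqref{cont}, because $\eta_\e*\bmu\cto\bmu$.

So far we have used only \eqref{dec}, so (a)--(c) also hold for $E_n$. Finally, $V_{\delta_n}$ is continuous, and thus $\Phi_\e*V_{\delta_n}\to V_{\delta_n}$ locally uniformly as $\e\to0$. Letting $\e\to0$ in (a) and using (c) yields $E_n(\bmu)=I(V_{\delta_n},\bmu)$.
\end{proof}

\paragraph{The $\Gamma$-convergence theorem}

The quantity $\gamma_n$ in \eqref{gamman} depends on the numbers $n_s$, which are not fixed on $D_n$. We need $\gamma_n\to0$ only for the numbers used in the recovery sequence.

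\begin{thm}[$\Gamma$-convergence]\label{t}
Let Assumption \ref{a} hold, let $\delta_n\to0$ and let $\bmu\in D$.
\begin{enumerate}[label=(\roman*)]
\item If $\bmu_n\in D_n$ and $\bmu_n\cto\bmu$, then
\[
 \liminf_{n\to\infty}E_n(\bmu_n)\ge E(\bmu).
\]
\item Let $n_s=n_s(n)\geq 0$ be integers with $\sum_sn_s=n$, $n_s/n\to\mu^s(\R^2)$ and $\gamma_n\to0$. Then there exist $\bnu_n\in D_n$ with $n_s$ particles of species $s$ such that $\bnu_n\cto\bmu$ and
\[
 \limsup_{n\to\infty}E_n(\bnu_n)\le E(\bmu).
\]
\end{enumerate}
In particular, if $\gamma_n\to0$ regardless of the numbers $n_s$, then $E_n|_{D_n}$ $\Gamma$-converges to $E$ with respect to $\cto$.
\end{thm}

\begin{proof}
Fix $\e>0$. Since $\Phi_\e$ is bounded and compactly supported, Assumption \ref{a}(iv) implies that $\Phi_\e*V_{\delta_n}\to\Phi_\e*V$ locally uniformly. Hence, by Lemma \ref{l}(a) and \eqref{cont}, every sequence $\bmu_n\cto\bmu$ satisfies
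\begin{equation}\label{key}
 E_n(\eta_\e*\bmu_n)=I(\Phi_\e*V_{\delta_n},\bmu_n)\xrightarrow{n\to\infty}I(\Phi_\e*V,\bmu)=E(\eta_\e*\bmu).
\end{equation}

\emph{The liminf inequality}.
By Lemma \ref{l}(b),
\[
 E_n(\bmu_n)\ge E_n(\eta_\e*\bmu_n)+G_n(\bmu_n)-G_n(\eta_\e*\bmu_n).
\]
We apply \eqref{key} to the first term on the right. To the other two we apply \eqref{cont} and Assumption \ref{a}(iii), noting that $\eta_\e*\bmu_n\cto\eta_\e*\bmu$. This gives
\[
 \liminf_{n\to\infty}E_n(\bmu_n)\ge E(\eta_\e*\bmu)+G(\bmu)-G(\eta_\e*\bmu).
\]
By Lemma \ref{l}(c), the right-hand side tends to $E(\bmu)$ as $\e\to0$.
\smallskip

\emph{The limsup inequality}.
Take any $\bmu_n\in D_n$ with the prescribed numbers $n_s$ and with $\bmu_n\cto\bmu$. For instance, if $\mu^s\ne0$, use the first $n_s$ terms of a sequence in $\supp\mu^s$ which is equidistributed for $\mu^s/\mu^s(\R^2)$; by the strong law of large numbers, almost every independent sample is such a sequence. If $\mu^s=0$, put the particles of species $s$ at the origin.

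Let $(x_i,s_i)$ be the particles of $\bmu_n$. For $\bz\in(B_\e)^n$, let $\bmu_n^{\bz}\in D_n$ have the particles $(x_i+z_i,s_i)$. We average the sum \eqref{En:sum} over $\bz$. The terms with $i=j$ are constant, and the mean of every other term is given by \eqref{mean}. Therefore
\begin{align*}
 A_{n,\e}:=\fint_{(B_\e)^n}E_n(\bmu_n^{\bz})\,d\bz
 &=\frac1{n^2}\sum_{i\ne j}\big(\Phi_\e*V_{\delta_n}^{s_is_j}\big)(x_i-x_j)+\frac1{n^2}\sum_{i=1}^nV_{\delta_n}^{s_is_i}(0)\\
 &=I(\Phi_\e*V_{\delta_n},\bmu_n)+\frac1{n^2}\sum_{s=1}^Sn_s\Big[V_{\delta_n}^{ss}(0)-\big(\Phi_\e*V_{\delta_n}^{ss}\big)(0)\Big].
\end{align*}
The last term vanishes as $n\to\infty$, because $\gamma_n\to0$ and $(\Phi_\e*V_{\delta_n}^{ss})(0)$ converges. By \eqref{key} and Lemma \ref{l}(c),
\[
 \lim_{\e\to0}\lim_{n\to\infty}A_{n,\e}=\lim_{\e\to0}E(\eta_\e*\bmu)=E(\bmu).
\]
Hence $A_{n,\e_n}\to E(\bmu)$ for some sequence $\e_n\to0$.

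A function cannot exceed its mean everywhere, so there is $\bz\in(B_{\e_n})^n$ for which $\bnu_n:=\bmu_n^{\bz}$ satisfies $E_n(\bnu_n)\le A_{n,\e_n}$. Thus $\limsup_nE_n(\bnu_n)\le E(\bmu)$. No particle has moved by more than $\e_n$, and continuous functions are uniformly continuous on bounded sets, so $\bnu_n\cto\bmu$.
\smallskip

The last assertion follows by applying (ii) with $n_s=\lfloor n\mu^s(\R^2)\rfloor$ for $s<S$ and $n_S=n-\sum_{s<S}n_s$.
\end{proof}

\begin{rem}[Distinct positions]
The set of $\bz$ at which the energy is at most its mean has positive measure, while the set at which two particles coincide is null. Hence the particles of $\bnu_n$ can be taken at pairwise distinct positions, as they are in \cite{vM20}.
\end{rem}

\section{Riesz potentials and edge dislocations}\label{s:ex}

In \cite{vM20} a majorant is found separately for each regularisation. Assumption \ref{a} can be checked for all of them at once.

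\begin{prop}[Admissible regularisations]\label{p}
Let $V$ be as in \eqref{dec}, with $W_k^s\in L^1$ and $\Vreg$ continuous. Suppose that $W^s_{\delta,k}\in L^1\cap L^2$ converges to $W_k^s$ in $L^1$, and that $\Vreg^\delta$ is continuous and converges to $\Vreg$ locally uniformly. Define $V_\delta$ by \eqref{dec}. Then Assumption \ref{a} holds. Moreover, $\gamma_n\to0$ regardless of the numbers $n_s$ if $\|W^s_{\delta_n,k}\|_{L^2}^2=o(n)$ for all $s,k$.
\end{prop}

\begin{proof}
The convolution of two $L^2$ functions is continuous, which gives (ii). Convolution is a continuous map $L^1\times L^1\to L^1$, which gives (iv). The last claim follows from $V_\delta^{ss}(0)=\sum_k\|W^s_{\delta,k}\|^2_{L^2}+\Vreg^{\delta,ss}(0)$.
\end{proof}

Decompositions of $V$ in which each $W=W_k^s$ has bounded support and satisfies $|W(x)|\le C|x|^{-b}$ are constructed in \cite[Secs.~3.1 and 4.1]{vM20}. The exponent is $b=1+a/2$ for the signed Riesz potentials $V^{st}=(-1)^{s+t}|x|^{-a}$ with $0<a<2$, and $b=1$ for \eqref{V:edge}.

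The following choices of $W_\delta$ are in $L^1\cap L^2$ and converge to $W$ in $L^1$:
\begin{itemize}
\item[-] the perforation $W\mathds 1_{\R^2\setminus B_\delta}$;
\item[-] the mollification $\varphi_\delta*W$, where $\varphi_\delta=\delta^{-2}\varphi(\cdot/\delta)$, $\varphi\in C_c(\R^2)$ and $\int\varphi=1$;
\item[-] bounded functions with $|W_\delta|\le|W|$ which converge to $W$ almost everywhere.
\end{itemize}
Proposition \ref{p} applies to each of them, with $\Vreg^\delta$ equal to $\Vreg$ or to a mollification of it. In the first two cases $|W_\delta(x)|\le C(|x|+\delta)^{-b}$, with supports bounded uniformly in $\delta<1$. Theorem \ref{t} then gives $\Gamma$-convergence when $\delta_n^{-a}=o(n)$ for Riesz potentials, and when $\log(1/\delta_n)=o(n)$ for edge dislocations.

\end{document}
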